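\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}[1]{\lvert #1\rvert}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Existence of extremals for mixed dispersion]{Existence of extremals for the
Strichartz inequality with mixed dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^2$ to $L^6$ Strichartz inequality for the fourth order
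Schr\"odinger equation $i\partial_tu-\mu\partial_x^2u+\partial_x^4u=0$ has
extremizers for every $\mu>0$. The same holds for the dispersion relation
$\ab{y}^p+\mu y^2$ for every $p>7/2$. Both results are cases of a criterion for
convex curves asymptotic to a power curve: extremizers exist whenever the
renormalized affine length is positive.
\end{abstract}
\maketitle

\section{Introduction}

For a convex function $\phi\in C^2(\R)$, consider the curve
$\{(y,\phi(y)):y\in\R\}$ with the measure
\[\sigma_\phi(y,y')=\delta(y'-\phi(y))\,\phi''(y)^{1/6}\,dy\,dy'.\]
The associated adjoint Fourier restriction operator is
\[T_\phi f(x,t)=\int_\R e^{ixy}e^{it\phi(y)}f(y)\,\phi''(y)^{1/6}\,dy,
\qquad (x,t)\in\R^2.\]
The square of the weight is the density of affine arclength. By a theorem of
Sj\"olin \cite{Sj}, see also Kenig, Ponce and Vega \cite{KPV},
\begin{equation}\label{ineq}
\nm{T_\phi f}_{L^6(\R^2)}\leq \A(\phi)\nm{f}_{L^2(\R)},
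\end{equation}
where $\A(\phi)<\infty$ stands for the best constant. For $p\geq2$ we write
$\A_p=\A(\ab{\cdot}^p)$. Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ}
found that $\A_2^6=(2\pi)^3/\sqrt3$.

\begin{define}
A nonzero $f\in L^2(\R)$ giving equality in \eqref{ineq} is an
\textbf{extremizer}. A sequence of unit vectors $f_n\in L^2(\R)$ is
\textbf{extremizing} if $\nm{T_\phi f_n}_6\to\A(\phi)$. It is \textbf{precompact
modulo translations} if every subsequence has a further subsequence along which
$e^{i(x_ny+t_n\phi(y))}f_n(y)$ converges in $L^2(\R)$, for suitable
$(x_n,t_n)\in\R^2$.
\end{define}

The curves that concern us have no flat point and resemble $\ab{y}^p$ at infinity.
Let $p>7/2$ and suppose that
\begin{equation}\label{hyp}
\begin{gathered}
\phi\in C^3(\R)\text{ is smooth outside a finite set},\qquad \phi''>0,\\
\phi''(y)=p(p-1)\ab{y}^{p-2}+O(\ab{y}^\beta)\ \text{ as }\ab y\to\infty,
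\quad\text{where } 0\leq\beta<\tfrac{2p-7}{3}.
\end{gathered}
\end{equation}
We define the \textbf{renormalized affine length} of the curve by
\begin{equation}\label{mass}
\mass(\phi)=\int_\R\Bigl(\phi''(y)^{1/3}
-\bigl(p(p-1)\ab{y}^{p-2}\bigr)^{1/3}\Bigr)dy.
\end{equation}
The integrand is $O(\ab{y}^{\beta-2(p-2)/3})$ at infinity, so the bound on $\beta$
makes the integral absolutely convergent. Our main result reads as follows.

\begin{teo}\label{main}
Let $p>7/2$, let $\phi$ satisfy \eqref{hyp}, and suppose that $\mass(\phi)>0$. Then
\begin{equation}\label{strict}
\A(\phi)>\max\{\A_2,\A_p\}.
\end{equation}
Extremizers for \eqref{ineq} exist, and every extremizing sequence is precompact
modulo translations.
\end{teo}

For $\phi(y)=\ab y^p+\mu y^2$ with $\mu>0$ we can take $\beta=0$, and the integrand
in \eqref{mass} is positive. This gives the following consequence.

\begin{cor}\label{mixed}
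Extremizers for \eqref{ineq} exist for $\phi(y)=\ab y^p+\mu y^2$, for all $p>7/2$
and $\mu>0$. In particular, for every $\mu>0$ the best constant $\mathbf M_\mu$ in
\begin{equation}\label{fourth}
\nm{(\mu-6\partial_x^2)^{1/6}e^{it(\partial_x^4-\mu\partial_x^2)}g}_{L^6(\R^2)}
\leq\mathbf M_\mu\nm g_{L^2(\R)}
\end{equation}
is attained, and $\mathbf M_\mu=\mathbf M_1>\mathbf M_0$.
\end{cor}

Indeed, Plancherel's theorem turns \eqref{fourth} into \eqref{ineq} for
$\phi(y)=y^4+\mu y^2$, with $\mathbf M_\mu=2^{-1/6}(2\pi)^{-1/2}\A(\phi)$. That
$\mathbf M_\mu$ does not depend on $\mu>0$ follows from Section \ref{sec-affine}.

\begin{remark}\label{why}
The exponent $7/2$ comes from a competition between two effects. For functions
living at scale $\ab y\sim R\gg1$, the term $\mu y^2$ changes the phase by a
relative amount $R^{2-p}$, with an effect of unknown sign. It also fills in the
zero of the weight at the origin, which produces a gain of order $R^{-(p+1)/3}$.
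The gain dominates exactly when $p>7/2$. We prove nothing about existence for
$2<p\leq7/2$, and we do not determine the value of $\A(\phi)$.
\end{remark}

Our Fourier transform is $\hat G(\zeta)=\int e^{-iz\cdot\zeta}G(z)\,dz$. The
convolution form of the left hand side of \eqref{ineq} is then
\begin{equation}\label{conv}
\nm{T_\phi f}_6^3=2\pi\nm{f\sigma_\phi*f\sigma_\phi*f\sigma_\phi}_{L^2(\R^2)},
\end{equation}
which shows that $\nm{T_\phi f}_6\leq\nm{T_\phi\ab f}_6$. We write
$\jp y=(1+y^2)^{1/2}$, and $\chi_E$ is the indicator function of $E$. Constants
implicit in $\lesssim$ and $\asymp$ may depend on $\phi$.

\section{Some related results}

Jiang, Pausader and Shao \cite{JPS} established a linear profile decomposition for
\eqref{fourth}, for $\mu\geq0$. For $\mu=0$ they deduced a dichotomy: either an
extremizer exists, or $\mathbf M_0$ equals the constant of the parabola. Brocchi,
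Oliveira e Silva and Quilodr\'an \cite{BOQ} showed that an extremizer exists when
$\mu=0$. More generally, they proved existence for the curves $\ab y^p$ with
$1<p<p_0\approx4.803$. Di and Yan \cite{DY} treated the dichotomy for these curves
by profile decompositions, and related problems in two space dimensions are studied
in \cite{OQ}. The existence results just mentioned for curves all concern
homogeneous $\phi$. To our knowledge, the case $\mu>0$ of \eqref{fourth} has
remained open.

We use two theorems from \cite{BOQ}, which in our normalization say the following.

\begin{teo}[{\cite[Theorems 1.3 and 1.5]{BOQ}}]\label{boq}
Let $p>2$. If $\A_p>\A_2$, then \eqref{ineq} with $\phi(y)=\ab y^p$ has a
nonnegative extremizer. Every extremizer $f$ of that inequality satisfies
$e^{c\ab y^p}f\in L^2(\R)$ for some $c>0$.
\end{teo}

For a power curve, dilations are symmetries, and the obstruction to compactness is
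concentration at a point, at the explicit level $\A_2$. For mixed dispersion an
extremizing sequence can also escape to infinity, at the level $\A_p$. The value
of $\A_p$ is not known even for $p=4$, so we cannot simply compare it with the
value of an explicit trial function. Instead we transplant the unknown extremizer
of the power curve to the curve $\phi$, and show that the leading correction has
the sign of $\mass(\phi)$. If $\A_p\leq\A_2$, a local computation suffices. Thus we
never need to decide whether $\A_p$ is attained. The division into a local term
and a global ``mass'' is familiar from the Yamabe problem \cite{Sc}.

Several ingredients are borrowed. Obtaining compactness from a strict inequality
is the strategy of \cite{CS,FLS}, and the use of the Br\'ezis--Lieb lemma
\cite{BL} follows \cite{FVV}. Second order expansions at a concentration point of
a convex curve were carried out for arclength measure in \cite{OS}. Lower bounds
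obtained by testing the convolution against an exponential appear in
\cite{OQ,BOQ}.

\section{The affine invariance}\label{sec-affine}

The constant $\A(\phi)$ is unchanged if we add an affine function to $\phi$,
multiply $\phi$ by a positive number, or replace $\phi(y)$ by $\phi(Ry+y_0)$ with
$R>0$. In each case one makes a linear change of the variables $(x,t)$, and in the
last one also replaces $f$ by $R^{1/2}f(R\cdot+y_0)$. From now on we assume
$\phi(0)=\phi'(0)=0$, and we set
\[P(y)=\ab y^p,\qquad \phi_R(y)=R^{-p}\phi(Ry)\quad(R\geq1).\]
Then $\A(\phi_R)=\A(\phi)$.

Until the end of Section \ref{sec-seq} we need less than \eqref{hyp}, namely
\begin{equation}\label{weak}
p>2,\qquad\phi\in C^2(\R),\qquad\phi''>0,\qquad
\lim_{\ab y\to\infty}\phi''(y)/P''(y)=1.
\end{equation}
Under this assumption $\phi''\asymp\jp y^{p-2}$. Consequently
\begin{equation}\label{size}
\phi_R''(y)\asymp(R^{-1}+\ab y)^{p-2}\quad\text{and}\quad
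\ab{\phi_R'(y)}\gtrsim\ab y^{p-1},
\end{equation}
uniformly in $R$. Moreover $\phi_R\to P$ in $C^2_{\rm loc}(\R)$ as $R\to\infty$.

\begin{lemma}\label{strong}
For every $f\in L^2(\R)$, $T_{\phi_R}f\to T_Pf$ in $L^6(\R^2)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The operators are uniformly bounded, so we may take $f=(P'')^{-1/6}g$ with
$g\in C_c^\infty(\R\setminus\{0\})$. Since $(\phi_R'')^{-1/6}g\to f$ in $L^2$, it
suffices to show that $\int e^{i(xy+t\phi_R(y))}g(y)\,dy\to T_Pf$ in $L^6$.
Pointwise convergence is clear. Uniformly in $R$, these integrals are
$O(\jp t^{-1/2})$ by van der Corput's lemma. They are also $O(\ab x^{-1})$ for
$\ab x\geq C\jp t$, by an integration by parts. These bounds give a majorant in
$L^6(\R^2)$, and dominated convergence applies.
\end{proof}

\section{On the Cauchy--Schwarz argument}

In this section and the next we abbreviate $T=T_\phi$, $\A=\A(\phi)$,
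$\gamma(y)=(y,\phi(y))$ and $w=(\phi'')^{1/6}$. We begin with the classical
bilinear use of the Hausdorff--Young inequality \cite{Fe,Sj}.

\begin{lemma}\label{bilinear}
For bounded and compactly supported $K:\R^2\to\mathbb C$, let
\[B_K(x,t)=\iint e^{i(x,t)\cdot(\gamma(y)+\gamma(z))}K(y,z)w(y)w(z)\,dy\,dz.\]
Then
\begin{equation}\label{hy}
\nm{B_K}_3^{3/2}\lesssim\iint\ab{K(y,z)}^{3/2}\ab{y-z}^{-1/2}\,dy\,dz.
\end{equation}
Moreover, if $\ab f\leq L\chi_{[-L,L]}$, then $\nm{Tf}_5\leq C(L,\phi)$.
\end{lemma}

\begin{proof}
By strict convexity, $(y,z)\mapsto\gamma(y)+\gamma(z)$ is injective on each side
of the diagonal. Its Jacobian is $J=\ab{\phi'(y)-\phi'(z)}$. For $1<r<2$, the
Hausdorff--Young inequality gives
\[\nm{B_K}_{r'}^r\lesssim\iint\ab{K(y,z)w(y)w(z)}^rJ^{1-r}\,dy\,dz.\]
Let $M=\max\{\jp y,\jp z\}$. We have $\jp\cdot\geq M/2$ on at least a quarter of
the interval between $y$ and $z$. Hence
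\[J\gtrsim\ab{y-z}M^{p-2}\gtrsim\ab{y-z}\,w(y)^3w(z)^3.\]
The choice $r=3/2$ yields \eqref{hy}. The choice $r=5/3$, $K=f\otimes f$ yields the
last assertion, because $\ab{y-z}^{-2/3}$ is locally integrable.
\end{proof}

Near the diagonal we use Foschi's Cauchy--Schwarz argument \cite{Fo}, in the dual
form of \cite[Lemma 4.1]{Q}. Put $I_0=\{\ab y<1\}$,
$I_k=\{2^{k-1}\leq\ab y<2^k\}$ for $k\geq1$, and
\[s_k(f)=2^{-k/2}\int_{I_k}\ab{f}.\]

\begin{lemma}\label{refined}
For every $\eta>0$ there is $C_\eta<\infty$ such that every $f\geq0$ with
$\nm f_2\leq1$ satisfies
\[\nm{Tf}_6^3\leq(1+\eta)\A_2^3+C_\eta\sup_{k\geq0}s_k(f)^{2/9}.\]
\end{lemma}

\begin{proof}
By truncation we may assume that $f$ is bounded and compactly supported. Call $y$
and $z$ \emph{close} if $\ab{y-z}\leq\kappa\max\{\jp y,\jp z\}$. The function
$\phi''(y)\jp y^{2-p}$ is continuous and positive, and has a positive limit at
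infinity. We can therefore fix $\kappa>0$ so that
\begin{equation}\label{osc}
\max_I\phi''\leq(1+\eta)^2\min_I\phi''
\end{equation}
for every interval $I$ whose endpoints are close.

Let $D\subset\R^3$ be the set of triples that are pairwise close, and let
$\Gamma(y_1,y_2,y_3)=\sum_i\gamma(y_i)$. The triple convolution in \eqref{conv} is
the image under $\Gamma$ of the measure $\prod_if(y_i)w(y_i)\,dy_i$. Write it as
$F_1+F_2$, where $F_1$ is the contribution of $D$.

We first bound the density $\rho$ of the image under $\Gamma$ of
$\chi_D\prod_iw(y_i)^2dy_i$. Use the coordinates $y_i=\xi/3+re_i(\theta)$, where
$e(\theta)$ runs over the unit circle of the plane $e_1+e_2+e_3=0$. The volume
element is $3^{-1/2}r\,dr\,d\theta\,d\xi$. For fixed $\xi$ and $\theta$, the
function $\Psi(r)=\sum_i\phi(y_i)$ satisfies
\[\Psi'(r)=\int_0^r\sum_ie_i^2\,\phi''(\xi/3+se_i)\,ds\geq r\min_I\phi''>0
\qquad(r>0),\]
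where $I$ is the convex hull of $y_1,y_2,y_3$. So the equation $\Psi(r)=\tau$ has
at most one solution $r>0$. Evaluating at this solution and using \eqref{osc},
\[\rho(\xi,\tau)=\frac1{\sqrt3}\int_0^{2\pi}\chi_D\,
\frac{r\prod_i\phi''(y_i)^{1/3}}{\Psi'(r)}\,d\theta
\leq\frac{2\pi}{\sqrt3}(1+\eta)^2.\]
For $g\in L^2(\R^2)$, the Cauchy--Schwarz inequality in $\R^3$ gives
$\ab{\int gF_1}\leq\nm f_2^3(\int\ab g^2\rho)^{1/2}$. Hence
$2\pi\nm{F_1}_2\leq(1+\eta)\A_2^3$.

Next let $K(y,z)=f(y)f(z)$ if $y,z$ are not close, and $K(y,z)=0$ otherwise. A
triple outside $D$ contains a pair that is not close. By positivity, Plancherel's
theorem and H\"older's inequality,
\[2\pi\nm{F_2}_2\leq3\nm{B_K\,Tf}_2\leq3\A\nm{B_K}_3.\]
If $y\in I_k$ and $z\in I_l$ are not close, then
$\ab{y-z}\gtrsim_\eta2^{\max\{k,l\}}$. With $a_k=2^{-k/4}\int_{I_k}f^{3/2}$,
inequality \eqref{hy} gives
\[\nm{B_K}_3^{3/2}\lesssim_\eta\sum_{k,l}2^{-\ab{k-l}/4}a_ka_l
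\lesssim\sum_ka_k^2.\]
By H\"older's inequality, $a_k^{4/3}\lesssim\int_{I_k}f^2$ and
$a_k\leq s_k(f)^{1/2}$. Thus $\sum_ka_k^2\lesssim\sup_ks_k(f)^{1/3}$, which
completes the proof.
\end{proof}

\section{On extremizing sequences}\label{sec-seq}

We now show that \eqref{strict} implies compactness. The first step concerns
sequences with a nonzero weak limit.

\begin{lemma}\label{limit}
Suppose that either $R_n=1$ for all $n$ and $\psi=\phi$, or $R_n\to\infty$ and
$\psi=P$. Let $T_n=T_{\phi_{R_n}}$. Assume that $\nm{f_n}_2=1$, that
$\nm{T_nf_n}_6\to\A$, and that $f_n\rightharpoonup f\neq0$ weakly in $L^2$. Then
$\A\leq\A(\psi)$. In the first case, $f_n\to f$ in $L^2$.
\end{lemma}

\begin{proof}
For fixed $L\geq1$, weak convergence implies that
$T_n(\chi_{[-L,L]}f_n)\to T_\psi(\chi_{[-L,L]}f)$ pointwise and boundedly. For the
remaining part, change variables $\tau=\phi_{R_n}(y)$ on each half-line and apply
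Plancherel's theorem in $t$. By \eqref{size},
\[\sup_x\int_\R\ab{T_n(\chi_{\{\ab y>L\}}f_n)(x,t)}^2dt
\lesssim\sup_{\ab y>L}\frac{\phi_{R_n}''(y)^{1/3}}{\ab{\phi_{R_n}'(y)}}
\lesssim L^{-(2p-1)/3}.\]
The same bound holds for $T_\psi$ and $f$. Therefore $T_nf_n\to T_\psi f$ in
$L^2_{\rm loc}(\R^2)$, and almost everywhere along a subsequence. The
Br\'ezis--Lieb lemma \cite{BL} gives
\[\A^6=\nm{T_\psi f}_6^6+\lim_{n\to\infty}\nm{T_nf_n-T_\psi f}_6^6.\]
By Lemma \ref{strong}, we may replace $T_\psi f$ by $T_nf$ in the last term. Set
$m=\nm f_2^2\in(0,1]$. Since $\nm{f_n-f}_2^2\to1-m$, we obtain
\[\bigl(1-(1-m)^3\bigr)\A^6\leq m^3\A(\psi)^6.\]
Now $1-(1-m)^3\geq m^3$, with equality only for $m=1$. Hence $\A\leq\A(\psi)$. If
$\psi=\phi$, then $m=1$, and the convergence is strong.
\end{proof}

\begin{prop}\label{compact}
Assume \eqref{weak} and \eqref{strict}. Then every extremizing sequence is
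precompact modulo translations. In particular, extremizers exist.
\end{prop}

\begin{proof}
We pass to subsequences without changing notation. Consider first an extremizing
sequence with $f_n\geq0$. Since $\A>\A_2$, Lemma \ref{refined} provides $c>0$ and
integers $k_n$ with $s_{k_n}(f_n)\geq c$.

Suppose that $k_n\to\infty$, and let $R_n=2^{k_n}$. The functions
$R_n^{1/2}f_n(R_n\cdot)$ have integral at least $c$ over $\{1/2\leq\ab y<1\}$, so
they have a nonzero weak limit. Lemma \ref{limit} gives $\A\leq\A_p$, contrary to
\eqref{strict}. Thus we may take $k_n$ bounded. Then $f_n$ has a nonzero weak
limit, and converges strongly by Lemma \ref{limit}.

Now let $f_n$ be any extremizing sequence. Then $\ab{f_n}$ is extremizing too, so
we may assume that it converges in $L^2$. In particular, the functions
$\ab{f_n}^2$ are tight and uniformly integrable. Fix $L$ such that
$v_n=T(\chi_{[-L,L]}f_n)$ satisfies $\nm{v_n}_6\geq\A/2$ for large $n$. Splitting
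$\chi_{[-L,L]}f_n$ at a large fixed height and using Lemma \ref{bilinear}, we write
$v_n=v_n'+v_n''$ with $\nm{v_n'}_5\leq C$ and $\nm{v_n''}_6\leq\A/4$. Then
\[\nm{v_n}_6^6\leq\int\ab{v_n}^5(\ab{v_n'}+\ab{v_n''})
\leq C\nm{v_n}_{25/4}^5+\tfrac14\A\nm{v_n}_6^5.\]
So $\nm{v_n}_{25/4}$ is bounded below. As $\nm{v_n}_6\leq\A$, the same is true of
$\nm{v_n}_\infty$. Choose $(x_n,t_n)$ with $\ab{v_n(x_n,t_n)}\geq c'>0$, and put
$g_n(y)=e^{i(x_ny+t_n\phi(y))}f_n(y)$. This sequence is extremizing and
$\ab{\int_{-L}^Lg_nw}\geq c'$. It has a nonzero weak limit, and Lemma \ref{limit}
finishes the proof.
\end{proof}

\section{On extremizers for the power curve}\label{sec-power}

Throughout this section $p>2$ and $\A_p>\A_2$. Fix an extremizer $f\geq0$ for
$T_P$ with $\nm f_2=1$, as provided by Theorem \ref{boq}. Implicit constants may
depend on $f$. Set
\[W=(P'')^{1/6},\qquad u=T_Pf,\qquad G=\ab u^4u,\qquad\Lambda=\A_p^6.\]
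Then $\nm G_{6/5}=\Lambda^{5/6}$, and the Euler--Lagrange equation is
\begin{equation}\label{el}
T_P^*G=\Lambda f.
\end{equation}
We need the decay of $u$ in time and the behavior of $f$ at the flat point $y=0$.
Let $J_0=\{\ab t\leq1\}$ and $J_k=\{2^{k-1}<\ab t\leq2^k\}$ for $k\geq1$.

\begin{lemma}\label{decay}
The numbers $b_k=\nm u_{L^6(\R\times J_k)}$ satisfy $b_k\lesssim2^{-k/6}$.
Moreover, $G\in L^1(\R^2)$.
\end{lemma}

\begin{proof}
We have $T_PT_P^*G(\cdot,t)=\int S(t-s)G(\cdot,s)\,ds$, where $S(t)$ is the Fourier
multiplier in $x$ with symbol $2\pi W(y)^2e^{it\ab y^p}$. We recall the proof of
the standard estimate (see \cite{KPV})
\begin{equation}\label{disp}
\nm{S(t)}_{L^{6/5}(\R)\to L^6(\R)}\lesssim\ab t^{-1/3}.
\end{equation}
Localize $S(t)$ smoothly to $\ab y\sim2^j$, $j\in\mathbb Z$. The resulting operator
has norm $O(2^{j(p-2)/3})$ on $L^2$. By van der Corput's lemma, it has norm
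$O(2^{j(p-2)/3}(2^{j(p-2)}\ab t)^{-1/2})$ from $L^1$ to $L^\infty$. Interpolation
gives \eqref{disp} for each piece, uniformly in $j$. Since $6/5\leq2\leq6$, the
Littlewood--Paley and Minkowski inequalities give \eqref{disp}.

If $\ab{j-k}\geq2$, $t\in J_k$ and $s\in J_j$, then
$\ab{t-s}\gtrsim2^{\max\{j,k\}}$. By \eqref{disp} and H\"older's inequality in
time,
\[\nm{T_PT_P^*(\chi_{\R\times J_j}G)}_{L^6(\R\times J_k)}
\lesssim2^{k/6}\,2^{-\max\{j,k\}/3}\,2^{j/6}\,b_j^5=2^{-\ab{j-k}/6}b_j^5.\]
For $\ab{j-k}\leq1$ the same bound follows from \eqref{ineq}. Since
$\Lambda u=T_PT_P^*G$ by \eqref{el}, we conclude that
\begin{equation}\label{rec}
b_k\leq C\sum_{j\geq0}2^{-\ab{j-k}/6}b_j^5.
\end{equation}

Let $\omega_k=2^{\min\{k,N\}/12}$ and $M_N=\sup_k\omega_kb_k<\infty$. From
$\omega_k\leq2^{\ab{j-k}/12}\omega_j$ we get
\[\omega_kb_k\leq C\sum_j2^{-\ab{j-k}/12}\,b_j^4\,\omega_jb_j.\]
As $b_j\to0$, there is $j_0$, independent of $N$, such that the terms with $j>j_0$
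contribute at most $M_N/2$. The other terms are bounded independently of $N$. So
$M_N$ stays bounded as $N\to\infty$, that is, $b_k\lesssim2^{-k/12}$. Inserting
this in \eqref{rec} gives
\[b_k\lesssim2^{-k/6}\sum_j2^{j/6-5j/12}\lesssim2^{-k/6}.\]

Finally, $\nm{u(\cdot,t)}_2^2=2\pi\nm{Wf}_2^2$ is finite by Theorem \ref{boq}, and
$\nm{u(\cdot,t)}_5^5\leq\nm{u(\cdot,t)}_2^{1/2}\nm{u(\cdot,t)}_6^{9/2}$. Therefore
\[\iint_{\R\times J_k}\ab G\lesssim2^{k/4}b_k^{9/2}\lesssim2^{-k/2},\]
which is summable in $k$.
\end{proof}

\begin{lemma}\label{positive}
The function $h(y)=\Lambda^{-1}\hat G(y,\ab y^p)$ is bounded, continuous and
strictly positive on $\R$, and $f=Wh$ almost everywhere.
\end{lemma}

\begin{proof}
Since $G\in L^1$, its Fourier transform is bounded and continuous, and \eqref{el}
reads $f=Wh$. In particular $h\geq0$.

By Theorem \ref{boq}, $\nu=f\sigma_P$ is a finite positive measure. Let
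$\tilde\nu$ be its reflection through the origin. From $G=u^3\bar u^2$ we get
\[\hat G=(2\pi)^2\,\nu*(\nu*\nu)*(\tilde\nu*\tilde\nu).\]
The change of variables in Lemma \ref{bilinear} shows that $\nu*\nu$ is absolutely
continuous. Hence $\nu*\nu\geq c\chi_E$ for some $c>0$ and some set $E$ of finite
positive measure. The function $\chi_E*\chi_{-E}$ is continuous and positive at the
origin. So there are $c',r>0$ such that
\[\hat G(\zeta)\geq c'\nu(B(\zeta,2r))\quad\text{for a.e. }\zeta\in\R^2.\]
If $\zeta_0\in\operatorname{supp}\nu$, it follows that
$\hat G\geq c'\nu(B(\zeta_0,r))>0$ almost everywhere on $B(\zeta_0,r)$. By
continuity, $\hat G(\zeta_0)>0$.

The support of $\nu$ is the part of the curve lying over the closure of $\{h>0\}$.
We have thus shown that the nonempty open set $\{h>0\}$ is closed. It is therefore
all of $\R$.
\end{proof}

\section{Existence of extremizers}

It remains to prove \eqref{strict}. We start with the comparison with the power
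curve, which is where the renormalized affine length enters.

\begin{prop}\label{expansion}
Assume \eqref{hyp} and $\A_p>\A_2$. With $h$ as in Lemma \ref{positive}, let
$f_R=(\phi_R'')^{1/6}h$. Then, as $R\to\infty$,
\[\frac{\nm{T_{\phi_R}f_R}_6}{\nm{f_R}_2}\geq
\A_p\Bigl(1+\bigl(\tfrac12h(0)^2\,\mass(\phi)+o(1)\bigr)R^{-(p+1)/3}\Bigr).\]
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec-power}, and set
\[\eps=R^{-(p+1)/3},\qquad\delta=R^{2+\beta-p},\qquad L=\log(1/\delta).\]
The condition $\beta<(2p-7)/3$ means that $\delta=\eps^{1+a}$ for some $a>0$.
Thus $\delta L^N=o(\eps)$ for every $N$.

Let $q=(\phi'')^{1/3}-W^2\in L^1(\R)$, so that $\int q=\mass(\phi)$. By
homogeneity,
\begin{equation}\label{weight}
\phi_R''(y)^{1/3}=W(y)^2+\eps R\,q(Ry).
\end{equation}
Since $h$ is bounded and continuous and $\nm{Wh}_2=1$, dominated convergence gives
\begin{equation}\label{norm}
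\nm{f_R}_2^2=1+\eps\int h(y/R)^2q(y)\,dy=1+\eps h(0)^2\mass(\phi)+o(\eps).
\end{equation}
Again by \eqref{weight}, $T_{\phi_R}f_R=v_R+z_R$, where
\begin{align*}
v_R(x,t)&=\int e^{i(xy+t\phi_R(y))}W(y)f(y)\,dy,\\
z_R(x,t)&=\eps\int e^{i(xy/R+tR^{-p}\phi(y))}h(y/R)q(y)\,dy.
\end{align*}
We pair these functions with $G_R=\chi_{\{\ab t\leq1/\delta\}}G$, writing
$\jp{v,G_R}=\iint v\overline{G_R}$.

\emph{The term $z_R$.} As $G\in L^1$, the transforms $\widehat{G_R}$ converge
uniformly to the bounded continuous function $\hat G$. Also
$\hat G(0,0)=\Lambda h(0)$. By dominated convergence,
\begin{equation}\label{gain}
\begin{split}
\jp{z_R,G_R}&=\eps\int\overline{\widehat{G_R}\bigl(y/R,R^{-p}\phi(y)\bigr)}\,
h(y/R)q(y)\,dy\\
&=\eps\Lambda h(0)^2\mass(\phi)+o(\eps).
\end{split}
\end{equation}

\emph{The term $v_R$.} Lemma \ref{decay} gives $\jp{u,G_R}=\Lambda+O(\delta)$, so
we compare $v_R$ with $u$. Let $\vartheta$ be smooth, with $0\leq\vartheta\leq1$,
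equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split
$f=\vartheta(\cdot/L)f+f^\sharp$. By Theorem \ref{boq},
$\nm{f^\sharp}_2\lesssim e^{-cL^p}\lesssim\delta$. The contribution of $f^\sharp$
to $v_R-u$ is
\[T_{\phi_R}\bigl(W(\phi_R'')^{-1/6}f^\sharp\bigr)-T_Pf^\sharp.\]
Its $L^6$ norm is $O(\delta)$, because $W\lesssim(\phi_R'')^{1/6}$ by
\eqref{size}.

At time $t$, the rest of $v_R-u$ is obtained by applying to $u(\cdot,t)$ the
Fourier multiplier
\[m_t(y)=\bigl(e^{it\psi_R(y)}-1\bigr)\vartheta(y/L),\qquad\psi_R=\phi_R-P.\]
We have $\psi_R(0)=\psi_R'(0)=0$, and \eqref{hyp} gives
$\ab{\psi_R''(y)}\lesssim\delta\jp y^\beta$. Therefore
$\ab{m_t}\lesssim\ab t\delta L^{\beta+2}$ and
$\ab{m_t'}\lesssim\ab t\delta L^{\beta+1}$. The convolution kernel of $m_t$ has
$L^1$ norm at most
\[C\nm{m_t}_2^{1/2}\nm{m_t'}_2^{1/2}\lesssim\ab t\,\delta L^{\beta+2}.\]
By Young's inequality, H\"older's inequality in $x$, and Lemma \ref{decay},
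\[\ab{\jp{v_R-u,G_R}}\lesssim\delta+\delta L^{\beta+2}
\int_{\ab t\leq1/\delta}\ab t\,\nm{u(\cdot,t)}_6^6\,dt
\lesssim\delta L^{\beta+3}.\]
Here we used that each $J_k$ contributes $O(2^kb_k^6)=O(1)$ to the integral, and
that there are $O(L)$ relevant values of $k$. Hence
$\jp{v_R,G_R}=\Lambda+o(\eps)$.

Combining this with \eqref{gain} and $\nm{G_R}_{6/5}\leq\Lambda^{5/6}$, we find
\[\nm{T_{\phi_R}f_R}_6\geq\Lambda^{-5/6}\ab{\jp{v_R+z_R,G_R}}
=\A_p\bigl(1+\eps h(0)^2\mass(\phi)+o(\eps)\bigr).\]
Dividing by the square root of \eqref{norm} proves the proposition.
\end{proof}

The comparison with the parabola does not involve $\mass(\phi)$.

\begin{lemma}\label{parabola}
If $\phi$ satisfies \eqref{hyp}, then $\A(\phi)>\A_2$.
\end{lemma}

This is a direct calculation, which we postpone to Section \ref{sec-calc}.

\begin{proof}[Proof of Theorem \ref{main}]
If $\A_p\leq\A_2$, then \eqref{strict} is Lemma \ref{parabola}. If $\A_p>\A_2$,
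then $h(0)>0$ by Lemma \ref{positive}. Since $\mass(\phi)>0$, Proposition
\ref{expansion} shows that $\A(\phi)=\A(\phi_R)>\A_p$ for large $R$. So
\eqref{strict} holds in both cases. The remaining assertions follow from
Proposition \ref{compact}.
\end{proof}

\section{Some explicit calculations for the comparison with the
parabola}\label{sec-calc}

\begin{proof}[Proof of Lemma \ref{parabola}]
The function $g=(\phi'')^{-2/3}$ is of class $C^1$, is positive, and tends to $0$
at $\pm\infty$. It is therefore not convex. If $g''$ were nonnegative outside the
finite exceptional set, the continuous function $g'$ would be nondecreasing. So
there is a point $y_0$, near which $\phi$ is smooth, with $g''(y_0)<0$. This says
that the affine curvature is positive at $y_0$.

By Section \ref{sec-affine} we may assume that $y_0=0$ and
\[\phi(y)=\tfrac12y^2+\tfrac16ay^3+\tfrac1{24}by^4+O(y^5).\]
Then $g''(0)=-\frac29(3b-5a^2)$, so that $3b-5a^2>0$.

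For $s>0$ let $f=e^{-s\phi/2}(\phi'')^{1/6}$ and
$F=f\sigma_\phi*f\sigma_\phi*f\sigma_\phi$. By convexity, $F$ is supported in
$\Omega=\{(\xi,\tau):\tau\geq3\phi(\xi/3)\}$. The function
$H=e^{-s\tau/2}\chi_\Omega$ satisfies
\[\int FH=\Bigl(\int e^{-s\phi}(\phi'')^{1/3}\Bigr)^3=\nm f_2^6,
\qquad\nm H_2^2=\frac3s\int e^{-3s\phi}.\]
By \eqref{conv} and the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
\frac{\A(\phi)^6}{(2\pi)^2}\geq\frac{\nm F_2^2}{\nm f_2^6}
\geq\frac{\nm f_2^6}{\nm H_2^2}
=\frac{s\bigl(\int e^{-s\phi}(\phi'')^{1/3}\bigr)^3}{3\int e^{-3s\phi}}.
\end{equation}

Let $k(y)=1+c_1y+c_2y^2+O(y^3)$ be smooth near $0$ and of polynomial growth.
Laplace's method gives, as $s\to\infty$,
\[\int e^{-s\phi}k=\sqrt{\frac{2\pi}s}\,
\Bigl(1+\frac1s\Bigl(c_2-\frac{ac_1}2-\frac b8+\frac{5a^2}{24}\Bigr)
+o(s^{-1})\Bigr).\]
For $k=(\phi'')^{1/3}$ we have $c_1=a/3$ and $c_2=b/6-a^2/9$. Taking this $k$, and
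then $k=1$ with $3s$ in place of $s$, we obtain
\begin{align*}
\int e^{-s\phi}(\phi'')^{1/3}&=\sqrt{\frac{2\pi}s}\,
\Bigl(1+\frac{3b-5a^2}{72s}+o(s^{-1})\Bigr),\\
\int e^{-3s\phi}&=\sqrt{\frac{2\pi}{3s}}\,
\Bigl(1-\frac{3b-5a^2}{72s}+o(s^{-1})\Bigr).
\end{align*}
Substitution in \eqref{lower} yields
\[\A(\phi)^6\geq\frac{(2\pi)^3}{\sqrt3}
\Bigl(1+\frac{3b-5a^2}{18s}+o(s^{-1})\Bigr),\]
and the right hand side exceeds $\A_2^6$ for large $s$.
\end{proof}

\end{document}
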